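\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\e}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\indiq}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vip}{\vskip.2cm}

\begin{document}

\title[Optimal regularization rates for the Boltzmann equation]
{Optimal regularization rates for the homogeneous Boltzmann equation
without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

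\begin{abstract}
We study the spatially homogeneous Boltzmann equation in dimension $d\geq2$,
for hard potentials with an angular singularity of order $\nu\in(0,1)$.
The initial condition is any probability measure with finite energy, other
than a Dirac mass. Every weak solution is shown to satisfy
$|\widehat{f_t}(\xi)|\leq C\exp(-c\min\{\kappa(t)|\xi|^\nu,|\xi|\})$
for all $t>0$, where $\kappa(t)=t^2\log(1+1/t)$ if $f_0$ is carried by a line
and $\kappa(t)=t$ otherwise. We also bound all the derivatives of $f_t$ in all
the spaces $L^p$. As $t\to0$, these bounds are attained by initial conditions
with an atom, logarithm included. The proof rests on an $L^1$ dissipation
estimate for wave packets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The Boltzmann equation}
When the state of a dilute gas does not depend on the position, the
distribution $f_t$ of the velocities $v\in\rd$, $d\geq2$, is governed by
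\begin{equation}\label{be}
\partial_tf_t(v)=\int_\rd dv_*\int_{\sS^{d-1}}d\sigma\,B(|v-v_*|,\theta)
\big[f_t(v')f_t(v'_*)-f_t(v)f_t(v_*)\big].
\end{equation}
Here $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$, $v_*'=v+v_*-v'$, and $\theta$
is the angle between $\sigma$ and $v-v_*$. By symmetry, one may suppose that
$B$ vanishes for $\theta>\pi/2$. General background can be found in \cite{v}.
Without angular cutoff, the equation smooths out singular initial conditions.
Our purpose is to find the speed at which it does so.

\subsection*{Assumptions}
Throughout the paper, $\gamma\in(0,1]$, $\nu\in(0,1)$ and, for
$\theta\in(0,\pi/2]$,
\begin{equation}\tag{{\bf A}$(\gamma,\nu)$}
|\sS^{d-2}|(\sin\theta)^{d-2}B(|z|,\theta)=|z|^\gamma b(\theta),\qquad
c\,\theta^{-1-\nu}\leq b(\theta)\leq C\theta^{-1-\nu},
\end{equation}
with $0<c<C$ and $b$ merely measurable. Repulsive forces in $1/r^s$ in
dimension $3$ give $\gamma=(s-5)/(s-1)$ and $\nu=2/(s-1)$, so that all the
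hard potentials $s>5$ are included.

\subsection*{Weak solutions}
For $z\neq0$, let $\sS_z$ be the unit sphere of $z^\perp$, with its uniform
probability measure $de$ (it has two points if $d=2$). We can write
$v'=v+a(v-v_*,\theta,e)$ with $e\in\sS_{v-v_*}$ and
$$
a(z,\theta,e)=-\frac{1-\cos\theta}2z+\frac{\sin\theta}2|z|e,\qquad
|a(z,\theta,e)|=|z|\sin(\theta/2).
$$
For $\varphi$ bounded and Lipschitz, we put $\cL_0\varphi=0$ and
\begin{gather*}
\cL_z\varphi(v)=|z|^\gamma\int_0^{\pi/2}b(\theta)d\theta\int_{\sS_z}
\big[\varphi(v+a(z,\theta,e))-\varphi(v)\big]de,\\
\langle Q(g,h),\varphi\rangle=\iint\cL_{v-v_*}\varphi(v)\,g(dv_*)h(dv).
\end{gather*}
Since $|\cL_z\varphi|\leq C_\varphi|z|^{\gamma+\nu}$, this makes sense for
measures $g,h$ with finite second moments.

\begin{defi}
A weak solution to \eqref{be} is a weakly continuous family $(f_t)_{t\geq0}$ of
probability measures on $\rd$, with constant momentum and constant finite
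energy, such that for all $t\geq0$ and all bounded Lipschitz $\varphi$,
$$
\langle f_t,\varphi\rangle=\langle f_0,\varphi\rangle
+\int_0^t\langle Q(f_s,f_s),\varphi\rangle ds.
$$
\end{defi}

By Lu-Mouhot \cite[Theorem 1.3]{lm}, a weak solution starts from every
probability measure with finite energy. (They use the symmetrized formulation
with $\varphi\in C^2_b$, which is equivalent to ours since $\nu<1$.)
In particular, a solution given on $[0,T]$ can be continued to $[0,\infty)$.

\subsection*{Main results}
The rates depend on the shape of the support of $f_0$. We set
$$
\kappa(t)=\begin{cases}t&\text{if $f_0$ is not carried by a line,}\\
t^2\log(1+1/t)&\text{if $f_0$ is carried by a line,}\end{cases}
$$
and we introduce the length $\ell_t=\kappa(t)^{1/\nu}$ and the volume
$V_t=t^{(d-1)/\nu}\ell_t$. Note that $\kappa(t)\leq t$, and that $\kappa(t)$ is
of order $t$ for $t\geq1$ in both cases.

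\begin{thm}\label{main}
Assume {\rm({\bf A}$(\gamma,\nu)$)} with $\gamma\in(0,1]$ and $\nu\in(0,1)$.
Let $(f_t)_{t\geq0}$ be any weak solution to \eqref{be} such that $f_0$ is not
a Dirac mass. Then $f_t$ has a $C^\infty$ density for all $t>0$, and there are
constants $c,C>0$ such that the following holds.

(i) For all $t>0$ and all $\xi\in\rd$,
$$
|\widehat{f_t}(\xi)|\leq C\exp\big(-c\min\{\kappa(t)|\xi|^\nu,|\xi|\}\big).
$$

(ii) For all $t\in(0,1]$, all $p\in[1,\infty]$ and all multi-indices $\beta$ of
length $k\geq0$,
$$
\|\partial^\beta f_t\|_{L^p}\leq C^{k+1}(k!)^{1/\nu}\,\ell_t^{-k}\,V_t^{1/p-1}.
$$

(iii) For all $t\geq1$ and the same $p,\beta$,
$\|\partial^\beta f_t\|_{L^p}\leq C^{k+1}\big[k!+(k!/t^k)^{1/\nu}\big]$.
\end{thm}

In particular, for $t\in(0,1]$, $r\geq0$, $v_0\in\rd$ and $\e>0$,
$$
\|f_t\|_{H^r}\leq C_r\ell_t^{-r}V_t^{-1/2},\qquad
f_t(\{|v-v_0|<\e\})\leq C\e^d/V_t.
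$$
Up to the values of the constants, points (i) and (ii) cannot be improved for
small times.

\begin{thm}\label{opt}
In the situation of Theorem \ref{main}, suppose that $f_0$ has an atom.
If $f_0$ is carried by a line, suppose also that $\int|v|^3f_0(dv)<\infty$ and
take the first coordinate axis parallel to this line.
There are $c,C>0$ such that for all $\mu>0$, $k\geq0$ and $p\in[1,\infty]$,
\begin{gather*}
\liminf_{t\to0}\sup_{|\xi|\geq\mu/\ell_t}|\widehat{f_t}(\xi)|\geq ce^{-C\mu^\nu},\\
\liminf_{t\to0}\ \ell_t^{k}\,V_t^{1-1/p}\,\|\partial_1^kf_t\|_{L^p}
\geq c^{k+1}(k!)^{1/\nu}.
\end{gather*}
\end{thm}

\subsection*{Discussion about the results}
Our starting point is the theorem of Bally-Fournier \cite{bf}. They take $d=2$,
a smooth $b$, $\nu<1/2$, $\gamma>\nu^2/(1-2\nu)$ and a solution with
exponential moments, and they prove that
$|\widehat{f_t}(\xi)|\leq C_{t_0,T,q}(1+|\xi|)^{-q}$ on $[t_0,T]$ for $q$ below
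an explicit threshold, which never exceeds $3$. Theorem \ref{main} removes
these restrictions, replaces the power by a stretched exponential, gives the
optimal dependence on $t_0$, and allows $T=\infty$.

\vip

Much has been learned since \cite{bf}. In dimension $3$, Fournier \cite{f}
proved that solutions with measure initial data enter a Besov space of small
positive index, and thus have a finite entropy. Solutions with finite entropy
and finite moments are smooth by Alexandre-Morimoto-Ukai-Xu-Yang \cite{amuxy},
see also \cite{dw,ch}. For measure data and hard potentials, the strongest
result we know of is due to Morimoto-Wang-Yang \cite{mwy}: in dimension $3$,
for $\gamma\in(0,2]$ and $\nu\in(0,2)$, there is a solution lying in the
Schwartz space at positive times. The statements of \cite{f,mwy} contain no
rate as $t\to0$.

\vip

Some rates are known for less singular data. For classical solutions with
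bounded entropy, Silvestre \cite{s} and Imbert-Mouhot-Silvestre \cite{ims}
obtain $\|f_t\|_{L^\infty}\leq Ct^{-d/\nu}$ for small $t$. We find the same
power for all measures not carried by a line, and Theorem \ref{opt} shows that
it is false for two Dirac masses, where
$$
\|f_t\|_{L^\infty}\ \text{ is of order }\ t^{-(d+1)/\nu}[\log(1/t)]^{-1/\nu}.
$$
For very soft potentials and data in critical Sobolev spaces, see the recent
work of Dong-Guo-Ji \cite{dgj}.

\vip

At a fixed time, Theorem \ref{main} implies that $f_t$ is in the Gevrey class
of order $1/\nu$. This is the regularity conjectured, after \cite{dw}, in
Barbaroux-Hundertmark-Ried-Vugalter \cite{bhrv}, where it is proved for Maxwell
molecules and data with finite entropy. For other potentials, the published
Gevrey estimates that we know of require a Maxwellian decay of the solution
\cite{mu,zy}, or a solution close to equilibrium \cite{clx,llw} (the last two
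papers treat the inhomogeneous equation).

\vip

Here is a heuristic explanation of the logarithm. If all the velocities lie on
a line, grazing collisions push them orthogonally to it, at distance
$t^{1/\nu}$. To move along the line efficiently, a particle needs partners
which have already left it. The mass at distance of order $r$ from the line is
about $tr^{-\nu}$, and such partners act with efficiency $r^\nu$. Each of the
$\log(1/t)$ dyadic values of $r$ thus contributes $t$ to the rate
$\kappa'(t)$. The fact that two Dirac masses lead to a coercivity which
degenerates at $t=0$ was discovered, for Maxwell molecules, by Morimoto-Yang
\cite{my}.

\vip

Let us also say what is not proved. We do not treat $\nu\in[1,2)$, which does
not occur for the above hard potentials. We do not claim that (iii) is optimal.
Finally, Theorem \ref{opt} shows that the factor $(k!)^{1/\nu}$ is needed in an
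estimate valid for all small $t$; it says nothing of the best Gevrey index at
one fixed time.

\subsection*{Discussion about the method}
We use no Malliavin calculus. We work in $L^1$, where measures have their
natural size, and we follow the wave packets $u=K*f_t$, with $\widehat K$
supported near a frequency $\xi$. The main point is that $Q(f_t,\cdot)$ makes
the $L^1$ norm of $u$ decrease at rate $|\xi|^\nu\kappa(t)/t$ for small $t$.
To see it, we match collisions with two different partners, which end at the
same velocity and start half a wavelength apart, so that their contributions
cancel. This is an $L^1$ counterpart of the $L^2$ coercivity of
Alexandre-Desvillettes-Villani-Wennberg \cite{advw}. For the fractional heat
equation, frequency localized $L^1$ decay can be found in Li \cite{li}.

The nonlinearity is then a perturbation of relative size $t$. We control it
with time-dependent exponential weights, as in Foias-Temam \cite{ft}, on a
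decomposition of the frequencies into equal cubes, as in Wang-Zhao-Guo
\cite{wzg}. We also borrow the representation of Carleman \cite{c}, the way of
comparing two collisions due to Tanaka \cite{t}, and the maximum principle of
\cite{s}. The lower bounds are obtained by freezing the coefficients, in the
spirit of \cite{f}.

\subsection*{Plan of the paper}
Section \ref{op} contains a commutator estimate. In Section \ref{spread}, we
measure how far $f_t$ is from being carried by a line. The decay of wave
packets is established in Section \ref{packets} and is applied to the nonlinear
equation in Section \ref{nonlin}. Theorems \ref{main} and \ref{opt} are proved
in Sections \ref{concl} and \ref{lower}. The moment bounds we need are checked
in an appendix.

\subsection*{Notation}
We fix a weak solution as in Theorem \ref{main}. After a translation,
$\int vf_t(dv)=0$ and $\int|v|^2f_t(dv)=e_0>0$. The letters $c,C$ denote
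positive constants depending only on $d,\gamma,\nu,b$ and on this solution, and
$x\asymp y$ means $cy\leq x\leq Cy$. We write $\cB(x,r)$ for the open ball,
$\jb v=(1+|v|^2)^{1/2}$, and
$$
\|g\|_m=\int\jb v^m|g|(dv)
$$
for a measure or a function $g$. Lebesgue norms are always written
$\|\cdot\|_{L^p}$. We put $e_\xi(v)=e^{-i\xi\cdot v}$ and
$\widehat g(\xi)=\langle g,e_\xi\rangle$, and we call spectrum of $g$ the
support of $\widehat g$. We fix a real radial Schwartz function $\phi$ with
$\widehat\phi=1$ on $\cB(0,1)$ and $\widehat\phi=0$ outside $\cB(0,2)$, and
we set
$$
\phi_\lambda=\lambda^d\phi(\lambda\,\cdot),\qquad
\Delta_\lambda g=(\phi_{2\lambda}-\phi_\lambda)*g.
$$
We will often use that for $x,y\geq0$,
\begin{equation}\label{elem}
\int_0^{\pi/2}\min\{x,\theta y\}\,b(\theta)d\theta\leq Cx^{1-\nu}y^\nu.
\end{equation}

\section{The collision operator}\label{op}

For a Schwartz function $K$, we set
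\begin{gather*}
[K](g,h)=K*Q(g,h)-Q(g,K*h),\\
N_0(K)=\int\jb y^2|K(y)|dy,\qquad
N_1(K)=\int\jb y^2\big(|K(y)|+|y||\nabla K(y)|\big)dy.
\end{gather*}
This section is devoted to the following estimate.

\begin{prop}\label{comm}
Let $g,h$ be complex measures with $\|g\|_2+\|h\|_2<\infty$.

(i) For $m\in\{0,1\}$,
$$
\|[K](g,h)\|_m\leq CN_0(K)^{1-\nu}N_1(K)^\nu
\iint(\jb v+\jb{v_*})^{m+\gamma}|g|(dv_*)|h|(dv).
$$

(ii) If $g,h$ have compact spectra $A_g,A_h$ and if $\widehat K$ vanishes on
$A_h\cup(A_g+A_h)$, then $[K](g,h)=0$.
\end{prop}

We write $Q=\int_0^{\pi/2}Q_\theta\,b(\theta)d\theta$, where $Q_\theta$ is
defined as $Q$, with the angle frozen at $\theta$. The jump measure
$J_{v_*}(dv,dx)$ is the image of $|v-v_*|^\gamma dv\,b(\theta)d\theta\,de$ by
$(v,\theta,e)\mapsto(v,v')$. We also introduce
$$
\tilde a(z,\theta,e)=\tan(\theta/2)|z|e,\qquad
c_\theta=\cos(\theta/2)^{-d-\gamma},\qquad H(x,v_*)=x+(x-v_*)^\perp,
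$$
and we define $\tilde\cL_z$ as $\cL_z$, with $\tilde a$ in place of $a$.
Observe that $|\tilde a|\leq\theta|z|$ and $0\leq c_\theta-1\leq C\theta$.
We first recall Carleman's representation in the form we need.

\begin{lem}\label{carl}
(i) If $dv$ stands for the Lebesgue measure of $H(x,v_*)$, then
$$
J_{v_*}(dv,dx)=j(|x-v_*|,|v-x|)\,dv\,dx,\qquad
j(r,y)\asymp r^{\gamma+\nu}y^{1-d-\nu}\indiq_{\{y\leq r\}}.
$$
Also, $\tilde\cL_zh(x)=\int_{z^\perp}[h(x+y)-h(x)]\tilde j(|z|,|y|)dy$ with
$\tilde j\asymp j$.

(ii) For $h\in C^1(\rd)$ and $m\in\{0,1\}$,
\begin{gather}
Q_\theta(\delta_{v_*},h)(x)=|x-v_*|^\gamma\int_{\sS_{x-v_*}}
\big[c_\theta h(x+\tilde a(x-v_*,\theta,e))-h(x)\big]de,\label{strong}\\
\|Q_\theta(\delta_{v_*},h)\|_m\leq C\theta\int(\jb v+\jb{v_*})^m|v-v_*|^\gamma
\big(|h(v)|+|v-v_*||\nabla h(v)|\big)dv.\label{qtheta}
\end{gather}
\end{lem}

\begin{proof}
Take $v_*=0$ and fix $\theta$. Then $|v'|=|v|\cos(\theta/2)$. When $v/|v|$ and
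$e$ are uniformly distributed, $(v/|v|,v'/|v'|)$ has the rotation and
reflection invariant law on pairs of unit vectors making an angle $\theta/2$,
and this law is symmetric. Since $v-v'\perp v'$, polar coordinates give, for any
$v_*$ and any $F\geq0$,
\begin{equation}\label{cdv}
\int dv\int_{\sS_{v-v_*}}F(v,v')de=\cos(\theta/2)^{-d}\int dx
\int_{\sS_{x-v_*}}F(x+\tilde a(x-v_*,\theta,e),x)de.
\end{equation}
This yields \eqref{strong}. It also yields (i), through the substitution
$y=\tan(\theta/2)|z|e\in z^\perp$, where $z=x-v_*$. Finally, the bracket in
\eqref{strong} is bounded by
$$
C\theta|h(x+\tilde a(z,\theta,e))|
+|z|\int_0^\theta|\nabla h(x+\tilde a(z,\theta',e))|d\theta'.
$$
Using \eqref{cdv} at the angles $\theta$ and $\theta'$, and
$|x-v_*|\leq|v-v_*|$, we get \eqref{qtheta}.
\end{proof}

Next we compare two relative velocities $z\neq0$ and $z+y$, with
$|y|\leq|z|/2$. Let $R_y$ be the rotation in their plane which sends
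$\omega_0=z/|z|$ to $\omega=(z+y)/|z+y|$, that is
$R_y=I+2\omega\omega_0^T-(\omega+\omega_0)(\omega+\omega_0)^T/(1+\omega\cdot\omega_0)$,
and let $S_y=(|z+y|/|z|)R_y$. Then $R_y$ maps $\sS_z$ onto $\sS_{z+y}$ and
\begin{equation}\label{sim}
a(z+y,\theta,R_ye)=S_ya(z,\theta,e),\qquad S_0=I,\qquad
|\nabla_y^iS_y|\leq C|z|^{-i}\quad(i=1,2).
\end{equation}
The first identity also holds for $\tilde a$.

\begin{lem}\label{hold}
Put $[h]_\nu=\|h\|_{L^\infty}^{1-\nu}\|\nabla h\|_{L^\infty}^\nu$. For all
$x,y,z\in\rd$,
$$
|\cL_zh(x)|\leq C|z|^{\gamma+\nu}[h]_\nu,\qquad
|\cL_{z+y}h(x)-\cL_zh(x)|\leq C(|z|+|y|)^\gamma|y|^\nu[h]_\nu.
$$
The same is true for $\tilde\cL$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{elem}, and implies the second one if
$|y|\geq|z|/2$. Otherwise, \eqref{sim} gives $|S_ya-a|\leq C\theta|y|$. By
\eqref{elem}, the difference is thus at most
$C\big||z+y|^\gamma-|z|^\gamma\big||z|^\nu[h]_\nu+C|z|^\gamma|y|^\nu[h]_\nu$,
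and $|z|^{\gamma+\nu-1}|y|\leq|z|^\gamma|y|^\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comm}]
For (ii), we have $K*h=0$ and
$$
\widehat{Q(g,h)}(\xi)=\int\cL_ze_\xi(0)\Big(\int e_\xi(v)h(v)g(v-z)dv\Big)dz,
$$
where the inner integral vanishes for $\xi\notin A_g+A_h$.

For (i), Fubini's theorem and \eqref{qtheta} reduce the question to
$g=\delta_{v_*}$ and $h=\delta_v$. Put $z=v-v_*$ and $\rho=\jb v+\jb{v_*}$.
Let $\varphi\in C_c^\infty$ satisfy $|\varphi|\leq\jb\cdot^m$, and let
$\Lambda(K)$ be the value on $\varphi$ of the commutator built with $Q_\theta$:
\begin{align*}
\Lambda(K)={}&\int K(y)|z|^\gamma\int_{\sS_z}
[\varphi(v+y+a(z,\theta,e))-\varphi(v+y)]\,de\,dy\\
&-\int K(y)|z+y|^\gamma\int_{\sS_{z+y}}
[\varphi(v+y+a(z+y,\theta,e))-\varphi(v+y)]\,de\,dy.
\end{align*}
At all the points where it is evaluated, here and below,
$|\varphi|\leq C\rho^m\jb y^m$. Hence
$|\Lambda(K)|\leq C\rho^{m+\gamma}N_0(K)$. By \eqref{elem}, it is enough to
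prove that
\begin{equation}\label{goal}
|\Lambda(K)|\leq C\theta\rho^{m+\gamma}N_1(K),
\end{equation}
and we may assume that $\theta$ is smaller than a fixed constant. With a smooth
cutoff in $y/|z|$, we write $K=K^f+K^n$, where $|y|\geq|z|/4$ on the support of
$K^f$, $|y|\leq|z|/2$ on that of $K^n$, and $N_1(K^f)+N_1(K^n)\leq CN_1(K)$.
(If $z=0$, we take $K^n=0$.)

\vip

{\it Step 1.} In the first line of $\Lambda(K^f)$, we move the translation by
$a$ onto $K^f$. This gives the bound
$C\theta\rho^m|z|^{1+\gamma}\int\jb y^m|\nabla K^f|$, and we recall that
$|z|\leq4|y|$ on the support. For the second line, we use \eqref{qtheta} with
$h=K^f(\cdot-v)$, and $|z+y|\leq5|y|$. Thus $K^f$ satisfies \eqref{goal}.

\vip

{\it Step 2.} Put $a=a(z,\theta,e)$ and $W(y)=(S_y-I)a$. By \eqref{sim},
$\Lambda(K^n)$ is the average over $e\in\sS_z$ of
$$
\int H_1(y)[\varphi(v+y+a)-\varphi(v+y)]dy
+\int H_2(y)[\varphi(v+a+y)-\varphi(v+a+y+W(y))]dy,
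$$
where $H_1=(|z|^\gamma-|z+y|^\gamma)K^n$ and $H_2=|z+y|^\gamma K^n$. We have
$$
|z||\nabla H_1|+|H_2|+|y||\nabla H_2|\leq C|z|^\gamma(|K^n|+|y||\nabla K^n|).
$$
The first integral is therefore treated as in Step 1. For the second one, note
that $|W|\leq C\theta|y|$, $|\nabla W|\leq C\theta$ and
$|\nabla^2W|\leq C\theta/|z|$. For $\theta$ small and $s\in[0,1]$, the vector
field $X_s=(I+s\nabla W)^{-1}W$ satisfies $|X_s|\leq C\theta|y|$ and
$|\operatorname{div}X_s|\leq C\theta$. The function
$\varphi_s(y)=\varphi(v+a+y+sW(y))$ solves
$\partial_s\varphi_s=X_s\cdot\nabla\varphi_s$. The second integral thus equals
$\int_0^1\!\int\varphi_s\operatorname{div}(H_2X_s)\,dy\,ds$, and
\eqref{goal} follows.
\end{proof}

\section{Spreading of the solution}\label{spread}

For $v\neq v_1$, let $D(v,v_1,v_2)$ be the distance from $v_2$ to the line
through $v$ and $v_1$. Two constants $R,\delta>0$ being given, we write
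$g\in\cN(\alpha,\eta)$, where $\alpha>0$ and $\eta\in(0,1]$, if $g$ is a
probability measure such that for all $v\in\rd$,
$$
\iint D(v,v_1,v_2)^\nu\,\indiq_{\{D(v,v_1,v_2)\geq\eta\}}
\indiq_{\{v_1,v_2\in\cB(0,R)\setminus\cB(v,\delta)\}}\,g(dv_1)g(dv_2)\geq\alpha.
$$
This condition gets weaker when $R$ increases or when $\delta$ or $\eta$
decreases. The next result fixes $R$ and $\delta$ for the rest of the paper.

\begin{prop}\label{nd}
One can choose $R,\delta,t_1,c>0$ in such a way that:

(i) $f_t(\cB(0,R)\setminus\cB(v,\delta))\geq c$ for all $t\geq0$ and $v\in\rd$;

(ii) $f_t\in\cN(c\kappa(t)/t,\sqrt t)$ for all $t\in(0,t_1]$;

(iii) for each $t_*>0$, there are $\alpha,\eta$ such that
$f_t\in\cN(\alpha,\eta)$ for all $t\geq t_*$.
\end{prop}

\begin{proof}
{\it Step 1.} The weak closure of $\{f_t,t\geq0\}$ is compact. By weak
continuity and Lemma \ref{mom}-(i), all its elements are centered with energy
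$e_0$, so none is a Dirac mass. Hence $\iint\min\{|v-v_*|,1\}f_t(dv)f_t(dv_*)$
is bounded below. Covering a large ball by finitely many small ones, we find
$\rho,R,m>0$ such that for each $t_0\geq0$, there are
$o_1,o_2\in\cB(0,R-3\rho)$ with $|o_1-o_2|\geq100\rho$ and
$f_{t_0}(\cB(o_i,\rho/2))\geq2m$. The weak equation, applied to a Lipschitz
cutoff function, provides $t_1>0$, independent of $t_0$, such that
$$
f_s(\cB(o_i,\rho))\geq m\qquad\text{for }i=1,2\text{ and }s\in[t_0,t_0+t_1].
$$
This gives (i) for any $\delta\leq\rho$.

\vip

{\it Step 2.} We show that, after decreasing $t_1$,
\begin{equation}\label{log}
f_{t_0+t}\in\cN(ct\log(1/t),\sqrt t)\qquad\text{for all }t_0\geq0,\ t\in(0,t_1].
\end{equation}
This implies (iii), as well as (ii) when $f_0$ is carried by a line.
Fix $v$. By symmetry, we may assume $|v-o_1|\geq50\rho$. It suffices to bound
below the integral in $v_2$ for each $v_1\in\cB(o_1,\rho)$. Let $\Lambda$ be
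the line through $v$ and $v_1$. If $\dist(o_2,\Lambda)\geq2\rho$, then all
$v_2\in\cB(o_2,\rho)$ satisfy $|v_2-v|\geq\dist(v_2,\Lambda)\geq\rho$, and the
integral is at least $m\rho^\nu$.

Assume now that $\dist(o_2,\Lambda)<2\rho$. For $r\in[\sqrt t,\rho/16]$, put
$$
\varphi(x)=\chi(x)\min\big\{1,(\dist(x,\Lambda)/r-1)_+\big\},\qquad
y(s)=\langle f_s,\varphi\rangle,
$$
where $\indiq_{\cB(o_1,2\rho)}\leq\chi\leq\indiq_{\cB(o_1,3\rho)}$ and
$|\nabla\chi|\leq1/\rho$. We estimate separately the collisions $x\to x'$ which
decrease $\varphi$ and those which increase it. With $z=x-v_*$, we have
$(\varphi(x)-\varphi(x'))_+\leq\min\{\varphi(x),C\theta|z|/r\}$. By
\eqref{elem} and Jensen's inequality, the former contribute at least
$-Cr^{-\nu}y^{1-\nu}$ to $y'$.

Take next $x\in\cB(o_1,\rho)$ with $\varphi(x)\leq1/2$, so that
$\dist(x,\Lambda)\leq3r/2$, and take $v_*\in\cB(o_2,\rho)$. If $P$ is the
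projection orthogonal to the direction of $\Lambda$, then
$|Pz|\leq5\rho\leq|z|/10$. Thus $|Pe|\geq9/10$ for all $e\in\sS_z$, and
$|Pa(z,\theta,e)|\geq\theta|z|/4$. When $\theta|z|\in[16r,32r]$, we get
$|Pa|\geq4r$ and $|a|\leq\rho$, whence $\varphi(x')=1$. These angles have
$b$-measure at least $cr^{-\nu}$, and the set of such $x$ has mass at least
$m-2y$. Altogether,
$$
y'\geq r^{-\nu}\big[c(m-2y)-Cy^{1-\nu}\big]\qquad\text{a.e. on }[t_0,t_0+t_1].
$$
So $y'\geq cr^{-\nu}$ whenever $y$ is below some fixed constant. Since
$tr^{-\nu}\leq1$, we conclude that $y(t_0+t)\geq ctr^{-\nu}$, and therefore
$$
f_{t_0+t}\big(\{v_2\in\cB(o_1,3\rho):\dist(v_2,\Lambda)\geq r\}\big)\geq ctr^{-\nu}.
$$
Integrating against $\nu r^{\nu-1}dr$ on $[\sqrt t,\rho/16]$, we obtain
\eqref{log}.

\vip

{\it Step 3.} If $f_0$ is not carried by a line, there are points $o_1,o_2,o_3$
in its support and $\rho'>0$ such that the balls $\cB(o_i,3\rho')$ are disjoint
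and no line meets all three. For $t$ small, each $\cB(o_i,\rho')$ has
$f_t$-mass at least $c$. Given $v$, choose $i$ with $|v-o_i|\geq2\rho'$. For
each $v_1\in\cB(o_i,\rho')$, the line through $v$ and $v_1$ misses some
$\cB(o_j,3\rho')$, and then $|v_2-v|\geq D(v,v_1,v_2)\geq2\rho'$ on
$\cB(o_j,\rho')$. Adjusting $R$, $\delta$ and $t_1$, we get (ii).
\end{proof}

\section{Decay of wave packets}\label{packets}

We come to the central estimate of the paper.

\begin{prop}\label{energy}
There are $\e_0\in(0,1/2)$ and $C_0\geq1$ with the following property. Assume
that $f_s\in\cN(\alpha,\eta)$ for all $s$ in an interval $I$. Let
$|\xi|\geq C_0\eta^{-2}$, let $K$ be a Schwartz function with spectrum in
$\cB(\xi,\e_0|\xi|)$, and put $u_s=K*f_s$. For $m\in\{0,1\}$, the function
$s\mapsto\|u_s\|_m$ is continuous and, in the sense of distributions on $I$,
$$
\frac d{ds}\|u_s\|_m+(c\alpha|\xi|^\nu-C)\|u_s\|_{m+\gamma}\leq\|[K](f_s,f_s)\|_m.
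$$
\end{prop}

In this section, $\lambda=|\xi|$ and $h=\pi\xi/\lambda^2$. We first check that
a wave packet almost changes sign when it is translated by $h$.

\begin{lem}\label{flip}
There is $\e_0\in(0,1/2)$ such that if $\e_0\lambda\geq1$, if $\|u\|_2<\infty$
and if $u$ has its spectrum in $\cB(\xi,\e_0\lambda)$, then
$$
u^*(v):=\sup_{|h'-h|\leq\e_0/\lambda}|u(v)+u(v+h')|
$$
satisfies $\|u^*\|_q\leq\frac12\|u\|_q$ for all $q\in[0,2]$.
\end{lem}

\begin{proof}
We have $u=G*u$ with $G(x)=e^{i\xi\cdot x}\phi_{\e_0\lambda}(x)$. For $h'$ as
above, $|1+e^{i\xi\cdot h'}|\leq\e_0$ and $\e_0\lambda|h'|\leq4\e_0$. Hence
$|G(x)+G(x+h')|\leq C\e_0(\e_0\lambda)^d\jb{\e_0\lambda x}^{-d-3}$, with $C$
depending only on $\phi$. Thus $\|u^*\|_q\leq C\e_0\|u\|_q$.
\end{proof}

\begin{lem}\label{diss}
There is $C_0\geq1/\e_0$ with the following property. Let
$g\in\cN(\alpha,\eta)$, $\lambda\geq C_0\eta^{-2}$, and let $u$ be as in Lemma
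\ref{flip}. For any measurable $\varsigma:\rd\to\mathbb C$ with
$|\varsigma|\leq1$, put
$\Gamma(v,x)=|u(v)|-\re(\varsigma(x)u(v))\geq0$. Then for $m\in\{0,1\}$,
$$
\int g(dv_*)\iint\jb x^m\Gamma(v,x)J_{v_*}(dv,dx)\geq c\alpha\lambda^\nu\|u\|_{m+\gamma}.
$$
\end{lem}

\begin{proof}
In Steps 1-3, we fix two partners $v_1,v_2\in\cB(0,R)$ and we set
$$
O=\{v:|v-v_1|\geq\delta,\ |v-v_2|\geq\delta,\ D(v,v_1,v_2)\geq\eta\}.
$$
For $v\in O$, we write $z=v-v_1$ and $D=D(v,v_1,v_2)\in[\eta,2R]$. Note that
$D$ is the length of the projection of $v_1-v_2$ on $z^\perp$, and that
$|z|\asymp|v-v_2|\asymp\jb v$. In particular $\beta:=h\cdot(v-v_2)/|z|$
satisfies $|\beta|\leq C_1/\lambda$ for some constant $C_1$. We put
$M=8(C_1+1)$ and $\vartheta=M/(\lambda D)$, so that
\begin{equation}\label{small}
\vartheta\leq M/C_0,\qquad\vartheta^2\leq M^2/(C_0\lambda),\qquad
1/\lambda\leq C\vartheta.
\end{equation}
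We will choose a small constant $\e_1\in(0,1)$, then $C_0$ large, then a small
constant $c_1\in(0,1)$.

\vip

{\it Step 1: selection of collisions with $v_1$.} Let $G_v$ be the set of those
$(\theta,e)\in(0,\vartheta]\times\sS_z$ for which
$\zeta=\frac{\sin\theta}2e$ satisfies
$|\zeta\cdot(v_1-v_2)-\beta|\leq\e_1/\lambda$. In the variable
$\zeta\in z^\perp$, this is the intersection of a ball of radius at least
$\vartheta/4$ with a slab of width $2\e_1\vartheta/M$, contained in
the region where the coordinate normal to the slab is at most $\vartheta/8$ in
absolute value. Consequently,
\begin{equation}\label{mass}
\int_{G_v}(\theta/\vartheta)^{d-1+\nu}b(\theta)d\theta\,de
\geq c\vartheta^{1-d-\nu}\int_{G_v}\theta^{d-2}d\theta\,de
\geq c\vartheta^{-\nu}\geq c(\lambda D)^\nu.
\end{equation}

{\it Step 2: the matching collision with $v_2$.} Let $(\theta,e)\in G_v$,
$a=a(z,\theta,e)$ and $x=v+a$. For $C_0$ large,
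$|x-v_1|\asymp|x-v_2|\asymp\jb x\asymp\jb v$. Since $a\perp x-v_1$,
\begin{align*}
(v+h-x)\cdot(x-v_2)&=h\cdot(v-v_2)+h\cdot a-a\cdot(v_1-v_2)\\
&=|z|\big[\beta-\zeta\cdot(v_1-v_2)\big]+h\cdot a
+\frac{1-\cos\theta}2z\cdot(v_1-v_2).
\end{align*}
By \eqref{small}, this is at most $2\e_1|z|/\lambda$ in absolute value if $C_0$
is large. Choosing $\e_1$ small, we get
$\dist(v+h,H(x,v_2))\leq\e_0/(2\lambda)$.

Given two hyperplanes $H,H'$, there is an isometry $\iota$ from $H$ onto $H'$
with $|\iota(y)-y|\leq\sqrt2\dist(y,H')$: take the orthogonal translation if
they are parallel, and a rotation of angle at most $\pi/2$ around $H\cap H'$
otherwise. Let $\iota_x$ be such an isometry, measurable in $x$, from
$H(x,v_1)+h$ onto $H(x,v_2)$, and put $\tilde v=\iota_x(v+h)$. Then
\begin{equation}\label{match}
|\tilde v-v-h|\leq\e_0/\lambda,\qquad|\tilde v-x|\leq C\vartheta\jb v\leq|x-v_2|,
\end{equation}
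by \eqref{small} and for $C_0$ large.

\vip

{\it Step 3: comparison of the jump measures.} Set
$\varrho(v,x)=c_1(\theta/\vartheta)^{d-1+\nu}$ if $v\in O$ and
$x=v+a(z,\theta,e)$ with $(\theta,e)\in G_v$, and $\varrho(v,x)=0$ otherwise.
Where $\varrho>0$, we have $|v-x|\asymp\theta\jb v$, so that Lemma
\ref{carl}-(i) and \eqref{match} give, for $c_1$ small,
$$
\varrho(v,x)j(|x-v_1|,|v-x|)\leq Cc_1\jb v^{\gamma+\nu}(\vartheta\jb v)^{1-d-\nu}
\leq j(|x-v_2|,|\tilde v-x|).
$$
For $x$ fixed, $v\mapsto\tilde v$ carries the Lebesgue measure of $H(x,v_1)$ to
that of $H(x,v_2)$. Hence the image of $\varrho J_{v_1}$ by
$(v,x)\mapsto(\tilde v,x)$ is smaller than $J_{v_2}$, and of course
$\varrho J_{v_1}\leq J_{v_1}$. Moreover, by \eqref{match},
$$
\Gamma(v,x)+\Gamma(\tilde v,x)\geq\big(|u(v)|-|u(v)+u(\tilde v)|\big)_+
\geq\big(|u(v)|-u^*(v)\big)_+.
$$
Using \eqref{mass}, we deduce that
\begin{align*}
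\iint\jb x^m\Gamma\,d(J_{v_1}+J_{v_2})
&\geq\iint\jb x^m(|u|-u^*)_+(v)\,\varrho(v,x)J_{v_1}(dv,dx)\\
&\geq c\lambda^\nu\int_OD(v,v_1,v_2)^\nu\jb v^{m+\gamma}(|u|-u^*)_+(v)dv.
\end{align*}

{\it Step 4.} We integrate against $g(dv_1)g(dv_2)$ on $\cB(0,R)^2$. The left
hand side becomes at most twice the quantity to be bounded. Since
$g\in\cN(\alpha,\eta)$, the right hand side becomes at least
$c\alpha\lambda^\nu(\|u\|_{m+\gamma}-\|u^*\|_{m+\gamma})$, and Lemma
\ref{flip} ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
The norms $\|u_s\|_2$ and $\|\nabla u_s\|_2$ are bounded in time. The weak
equation with $\varphi=K(x-\cdot)$ reads
$$
\partial_su_s=Q(f_s,u_s)+[K](f_s,f_s),
$$
and both terms are bounded in $L^1$ by \eqref{qtheta} and Proposition
\ref{comm}. So $u$ is Lipschitz in time with values in $L^1$, and $\|u_s\|_m$
is continuous. Let $\varsigma=\bar u_s/|u_s|$ (with $0/0=0$) and
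$w=\min\{\jb\cdot,N\}^m$. Then $\partial_s|u_s|=\re(\varsigma\partial_su_s)$
a.e. For each $\theta$, we may test $Q_\theta(f_s,u_s)\in L^1$ against the
bounded function $\varsigma w$, and
$$
\re\big(u_s(v)[\varsigma w(v')-\varsigma w(v)]\big)
=|u_s(v)|[w(v')-w(v)]-w(v')\Gamma(v,v').
$$
Integrating in $\theta$, we find
$$
\re\int\varsigma w\,Q(f_s,u_s)=\iint|u_s(v)|\cL_{v-v_*}w(v)f_s(dv_*)dv-\cD_w(s),
$$
where $\cD_w(s)=\int f_s(dv_*)\iint w(x)\Gamma(v,x)J_{v_*}(dv,dx)$. Since
$|\cL_zw|\leq Cm|z|^{1+\gamma}$, we obtain
$$
\frac d{ds}\int w|u_s|+\cD_w(s)\leq C\|u_s\|_{m+\gamma}+\|[K](f_s,f_s)\|_m.
$$
It remains to integrate between two times, to let $N\to\infty$ by monotone
convergence, and to apply Lemma \ref{diss}.
\end{proof}

\section{The nonlinear estimate}\label{nonlin}

Here we prove the $L^1$ bound from which Theorem \ref{main} will follow.

\begin{prop}\label{dyadic}
For all $t>0$ and all $\lambda>0$,
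$$
\|\Delta_\lambda f_t\|_{L^1}\leq C\exp\big(-c\min\{\kappa(t)\lambda^\nu,\lambda\}\big).
$$
\end{prop}

Small and large times are both handled by the next lemma, in which $\ell$ is
the unit of length and $1/\Theta$ the unit of time.

\begin{lem}\label{iter}
There is $\Theta_0\geq1$ with the following property. Assume that
$f_s\in\cN(\alpha,\eta)$ for all $s\in[t_0,t]$. Let $\ell\in(0,\eta^2/C_0]$ be
such that $\Theta:=\alpha\ell^{-\nu}\geq\Theta_0$ and
$L:=\Theta(t-t_0)\geq1$. Then for all $\lambda>0$,
$$
\|\Delta_\lambda f_t\|_{L^1}\leq C\exp\big(-c\min\{L(\ell\lambda)^\nu,\ell\lambda\}\big),
$$
with $c,C$ independent of $\alpha,\eta,\ell,t_0,t$.
\end{lem}

\begin{proof}
By Proposition \ref{energy}, if $\Theta_0$ is large enough, if
$|\ell\xi|\geq1$ and if $K$ has its spectrum in $\cB(\xi,\e_0|\xi|)$, then on
$[t_0,t]$, for $m\in\{0,1\}$,
\begin{equation}\label{en2}
\frac d{ds}\|K*f_s\|_m+c\Theta|\ell\xi|^\nu\|K*f_s\|_{m+\gamma}\leq\|[K](f_s,f_s)\|_m.
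\end{equation}
We will increase $\Theta_0$ once more, in Step 3.

\vip

{\it Step 1: polynomial decay.} Put $\lambda_j=2^j/\ell$. By a partition of
unity on $\{1\leq|\xi|\leq4\}$, we write $\phi_2-\phi$ as a finite sum of
Schwartz functions $K^i$, the spectrum of $K^i$ being contained in this annulus
and in a ball $\cB(\xi_i,\e_0|\xi_i|)$ with $|\xi_i|\geq1$. For $j\geq0$, let
$K^i_j=\lambda_j^dK^i(\lambda_j\cdot)$, so that $N_1(K^i_j)\leq C$, and let
$$
X_j=\sum_i\|K_j^i*f\|_1,\qquad Z_j=\sum_i\|K^i_j*f\|_{1+\gamma},\qquad
T_j=\|f-\phi_{\lambda_j}*f\|_{1+\gamma}.
$$
We have $X_j\leq Z_j\leq C$ and $T_j\leq\sum_{j'\geq j}Z_{j'}$ for $j\geq0$,
and $T_j\leq C$ for $j\geq-3$. If $g=\phi_{\lambda_{j-3}}*f$, Proposition
\ref{comm}-(ii) shows that $[K^i_j](g,g)=0$, whence
$[K^i_j](f,f)=[K^i_j](f-g,f)+[K^i_j](g,f-g)$. By Proposition \ref{comm}-(i) and
\eqref{en2},
\begin{equation}\label{dy}
X_j'+c\Theta2^{j\nu}Z_j\leq CT_{j-3}.
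\end{equation}
Let $s_N=t_0+(1-2^{-N})/(2\Theta)$. We claim that for all $N\geq0$ and $j\geq0$,
$$
\Theta\int_{s_N}^tZ_j\,ds\leq C_NL2^{-N\nu j}.
$$
This is clear for $N=0$. If it holds for some $N$, the same bound holds for
$T_{j-3}$ in place of $Z_j$, and there is $s\in[s_N,s_{N+1}]$ with
$X_j(s)\leq C_NL2^{-N\nu j}$. Integrating \eqref{dy} from $s$, we get
$$
\sup_{[s_{N+1},t]}X_j+\Theta2^{j\nu}\int_{s_{N+1}}^tZ_j\,ds\leq C_NL2^{-N\nu j},
$$
which proves the claim. With $\tau=t_0+1/(2\Theta)$, we thus have, for all $N$,
\begin{equation}\label{poly}
\sup_{[\tau,t]}X_j+\int_\tau^tZ_j\,ds\leq C_NL2^{-Nj},\qquad X_j(\tau)\leq C_N2^{-Nj}.
\end{equation}
The second bound is the first one with $t$ replaced by $t_0+1/\Theta$.

\vip

{\it Step 2: decomposition into cubes.} Take $\psi\in C_c^\infty((-1,1)^d)$ with
$\sum_{n\in\zz^d}\psi(\cdot-n)=1$. Define $K_n$ by
$\widehat{K_n}(\xi)=\psi(\ell\xi-n)$, and put $u_n=K_n*f$. Since $\ell\leq1$,
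we have $N_0(K_n)\leq C$ and $N_1(K_n)\leq C\jb n$. If
$2^{j+1}\leq|n|-\sqrt d$, then $u_n=K_n*(f-\phi_{\lambda_j}*f)$. So
\eqref{poly} implies that for all $N$,
\begin{equation}\label{poly2}
\sup_{[\tau,t]}\|u_n\|_1+\int_\tau^t\|u_n\|_{1+\gamma}ds\leq C_NL\jb n^{-N},\qquad
\|u_n(\tau)\|_1\leq C_N\jb n^{-N}.
\end{equation}
In particular, $f=\sum_nu_n$ in the norm $\|\cdot\|_{1+\gamma}$ for a.e.
$s\in[\tau,t]$. We introduce
$$
x_n=\int(\jb n+\jb v)|u_n(v)|dv,\qquad
y_n=\jb n^\nu\int(\jb n+\jb v)\jb v^\gamma|u_n(v)|dv,
$$
and we note that $\jb n^\nu x_n\leq y_n$. For $|n|>n_0:=\sqrt d/\e_0$, we may
use \eqref{en2} with $\xi=n/\ell$ and $m=0,1$:
$$
x_n'+c\Theta y_n\leq\sum_{k,l\in\zz^d}
\Big(\jb n\|[K_n](u_k,u_l)\|_0+\|[K_n](u_k,u_l)\|_1\Big).
$$
By Proposition \ref{comm}-(ii), we may restrict the sum to the set $A_n$ of
those $(k,l)$ for which $|k+l-n|_\infty\leq2$ or $|l-n|_\infty\leq1$. On $A_n$,
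we have $\jb n\leq CP$ with $P=\max\{\jb k,\jb l\}$. Put
$U=\max\{\jb v,\jb{v_*}\}$. By Proposition \ref{comm}-(i), the term $(k,l)$ is
at most
$$
C\iint P^\nu U^\gamma(P+U)|u_k(v_*)||u_l(v)|\,dv_*dv.
$$
If $P\geq U$ and, say, $P=\jb k$, the weight is at most
$2\jb k^{1+\nu}\jb{v_*}^\gamma\jb v$. If $U\geq P$ and, say, $U=\jb{v_*}$, it
is at most $2\jb k^\nu\jb{v_*}^{1+\gamma}\jb l$. The two other cases are
symmetric. Hence
\begin{equation}\label{sys}
x_n'+c\Theta y_n\leq C\sum_{(k,l)\in A_n}(y_kx_l+x_ky_l),\qquad|n|>n_0.
\end{equation}

{\it Step 3: exponential weights.} For $M\geq1$, a small constant $\sigma>0$
and $s\in[\tau,t]$, we set
$$
\omega_n(s)=\exp\big(\min\{\sigma\Theta(s-\tau)|n|^\nu,|n|,M\}\big).
$$
The exponent is a concave nondecreasing function of $|n|$, vanishing at $0$ and
bounded by $|n|$. Thus $\omega_n\leq C\omega_k\omega_l$ for $(k,l)\in A_n$.
Moreover $\omega_n'\leq\sigma\Theta|n|^\nu\omega_n$. Put
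$$
E=\sum_{|n|>n_0}\omega_nx_n,\qquad F=\sum_{|n|>n_0}\omega_ny_n\geq E.
$$
By \eqref{poly2}, $E$ is continuous, $F$ is integrable, and $E(\tau)\leq E_0$
for some constant $E_0\geq1$. The indices $|n|\leq n_0$ satisfy
$\omega_ny_n\leq C$, and each pair $(k,l)$ belongs to a bounded number of sets
$A_n$. Summing \eqref{sys} and choosing $\sigma$ small, we find
$$
E'+c_2\Theta F\leq C_2(1+E)(1+F),
$$
where $c_2,C_2$, like $E_0$, depend neither on $M$ nor on $\Theta$. We now
require $\Theta_0\geq2C_2(2+E_0)/c_2$. Then $E$ is nonincreasing on every
interval on which $E_0\leq E\leq E_0+1$. By continuity, $E\leq E_0$ on
$[\tau,t]$. Letting $M\to\infty$ and using $\Theta(t-\tau)\geq L/2$, we obtain
$$
\|u_n(t)\|_{L^1}\leq C\exp\big(-c\min\{L|n|^\nu,|n|\}\big),\qquad n\in\zz^d.
$$
If $\ell\lambda\leq2\sqrt d$, the statement is obvious. Otherwise
$\Delta_\lambda f=\sum_{|n|\geq\ell\lambda/2}\Delta_\lambda u_n$, and we
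conclude by summation, since $L\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dyadic}]
For $t\leq t_1$, Proposition \ref{nd}-(ii) allows us to take $t_0=t/2$,
$\eta=\sqrt{t/2}$ and $\alpha=c\kappa(t)/t$. We define $\ell$ by
$\ell^\nu=\alpha t/2$, so that $\ell\asymp\ell_t$, $\Theta=2/t$ and $L=1$.
Since $\ell\leq Ct^{1/\nu}$ with $\nu<1$, the assumptions of Lemma \ref{iter}
hold for $t$ smaller than some $t_*>0$. For these times, we get
$\|\Delta_\lambda f_t\|_{L^1}\leq C\exp(-c\kappa(t)\lambda^\nu)$.

For $t\geq t_*$, we take $t_0=t_*/2$, the constants $\alpha,\eta$ given by
Proposition \ref{nd}-(iii), and a fixed $\ell\leq\eta^2/C_0$ so small that
$\Theta\geq\max\{\Theta_0,2/t_*\}$. Then $L\geq1$ and
$L\geq t/2\geq\kappa(t)/2$.
\end{proof}

\section{Conclusion}\label{concl}

We recall Bernstein's inequalities: if $g$ has its spectrum in the closure of
$\cB(0,4\lambda)$, then
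$\|\partial^\beta g\|_{L^p}\leq(4\lambda)^{|\beta|}\|g\|_{L^p}$ and
$\|g\|_{L^\infty}\leq C\lambda^d\|g\|_{L^1}$. Proposition \ref{dyadic} thus
shows that $f_t$ is smooth for $t>0$ and that, for $t\leq1$ and $j\geq0$,
\begin{equation}\label{rough}
\begin{gathered}
\|\Delta_{2^j/\ell_t}f_t\|_{L^1}+\ell_t^d\|\Delta_{2^j/\ell_t}f_t\|_{L^\infty}
\leq Ce^{-c2^{j\nu}},\\
\|\nabla f_t\|_{L^1}\leq C\ell_t^{-1},\qquad\|f_t\|_{L^\infty}\leq C\ell_t^{-d}.
\end{gathered}
\end{equation}
When $f_0$ is carried by a line, $\ell_t^d$ is much smaller than $V_t$, and the
$L^\infty$ bounds have to be improved. We do this with a maximum principle,
using that the integral of $|u|$ on any hyperplane is at most
$\|\nabla u\|_{L^1}$. We put
$$
\cM_t=\sup_{[t/2,t]}\|f_s\|_{L^\infty},\qquad
\cM_t^1=\sup_{[t/2,t]}\|\nabla f_s\|_{L^\infty}.
$$

\begin{lem}\label{maxp}
There is $t_2\in(0,1/2]$ such that for $t\leq t_2$, $A\geq1$, $\lambda\geq1$ and
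$K\in\{\phi_\lambda,\phi_{2\lambda}-\phi_\lambda\}$,
$$
\|K*f_t\|_{L^\infty}\leq C\Big[e^{-cA}\cM_t+(A/t)^{(d-1)/\nu}G+t\Sigma\Big],
$$
where $G=\sup_{[t/2,t]}\|\nabla K*f_s\|_{L^1}$ and
$\Sigma=\cM_t+\lambda^{-\nu}\cM_t^{1-\nu}(\cM_t^1)^\nu$.
\end{lem}

\begin{proof}
The real function $u_s=K*f_s$ is continuous in $(s,x)$ and tends to $0$ as
$|x|\to\infty$, uniformly in $s$. It is of class $C^1$ in $s$, because
$\cL_{v-v_*}\varphi(v)$ is continuous with subquadratic growth by Lemma
\ref{hold}. By \eqref{strong} and since $c_\theta-1\leq C\theta$,
$$
\Big|Q(f_s,f_s)(x)-\int\tilde\cL_{x-v_*}f_s(x)f_s(dv_*)\Big|\leq C\jb x^\gamma\cM_t.
$$
We convolve with $K$, and we use Lemma \ref{hold} to replace
$\tilde\cL_{x-y-v_*}f_s(x-y)$ by $\tilde\cL_{x-v_*}f_s(x-y)$. Since
$\int|K(y)||y|^\nu\jb y^\gamma dy\leq C\lambda^{-\nu}$, we get on $[t/2,t]$
$$
\Big|\partial_su_s(x)-\int\tilde\cL_{x-v_*}u_s(x)f_s(dv_*)\Big|\leq C\jb x^\gamma\Sigma.
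$$
Let $r=(t/A)^{1/\nu}$, which is smaller than $\delta$ if $t_2$ is small.
Consider a point where $u_s(x)=\|u_s\|_{L^\infty}=:Y$. In the formula of Lemma
\ref{carl}-(i) for $\tilde\cL$, the integrand is then nonpositive. We keep only
$|y|\leq r$ and $v_*\in\cB(0,R)\setminus\cB(x,\delta)$, for which
$\tilde j\geq c\jb x^\gamma r^{1-d-\nu}$ and
$\int_{|y|\leq r}[u_s(x+y)-Y]dy\leq G-cr^{d-1}Y$. By Proposition \ref{nd}-(i),
there are $c_3,C_3>0$ such that
$$
Y\geq Y_0:=C_3(r^{1-d}G+r^\nu\Sigma)\quad\Longrightarrow\quad
\partial_su_s(x)\leq-c_3r^{-\nu}Y.
$$
The same holds for $-u$. Therefore $\|u_s\|_{L^\infty}$ never reaches
$$
Y(s)=Y_0+\|u_{t/2}\|_{L^\infty}\exp(-c_3r^{-\nu}(s-t/2)).
$$
Indeed, at a first contact point we would have
$\pm\partial_su_s(x)\geq Y'(s)>-c_3r^{-\nu}Y(s)$. Taking $s=t$ gives the
result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Point (i) follows from Proposition \ref{dyadic}, since
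$\widehat{f_t}(\xi)=\widehat{\Delta_\lambda f_t}(\xi)$ for $\lambda=|\xi|/2$.
For (iii), we write $f_t=\phi*f_t+\sum_{j\geq0}\Delta_{2^j}f_t$ and we use
Bernstein's inequalities:
$$
\|\partial^\beta f_t\|_{L^p}\leq C^{k+1}\Big[1+\sum_{j\geq0}2^{j(k+d)}
\big(e^{-c2^j}+e^{-ct2^{j\nu}}\big)\Big]\leq C^{k+1}\big[k!+(k!/t^k)^{1/\nu}\big].
$$
We turn to (ii). Let $N=2d/\nu$, so that $\ell_t^{-d}\leq Ct^{-N}$ on $(0,1]$.
Note also that $\ell_s\asymp\ell_t$ and $V_s\asymp V_t$ for $s\in[t/2,t]$.

\vip

{\it Step 1.} We show that $\mu(t):=V_t\|f_t\|_{L^\infty}$ is bounded on
$(0,1]$. We apply Lemma \ref{maxp} with $K=\phi_\lambda$, for which
$G\leq C/\ell_t$ by \eqref{rough}, and we let $\lambda\to\infty$. This gives
$$
\mu(t)\leq C(e^{-cA}+t)\sup_{[t/2,t]}\mu+CA^{(d-1)/\nu}.
$$
Fixing $A$ large and decreasing $t_2$, we get
$\mu(t)\leq2^{-N-1}\sup_{[t/2,t]}\mu+C$ on $(0,t_2]$. We iterate this
inequality. Since $\mu(s)\leq Cs^{-N}$ by \eqref{rough}, we conclude that
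$\mu\leq C$ on $(0,t_2]$, and thus on $(0,1]$.

\vip

{\it Step 2.} We show that for $t\in(0,1]$, $j\geq0$ and $\lambda=2^j/\ell_t$,
\begin{equation}\label{inf}
V_t\|\Delta_\lambda f_t\|_{L^\infty}\leq Ce^{-c2^{j\nu}}.
\end{equation}
By \eqref{rough}, we may assume that $t\leq t_2$. Put $A=2^{j\nu}$. Again by
\eqref{rough}, the left hand side is at most $Ct^{-N}e^{-cA}$. So \eqref{inf}
holds when $A\geq C_4\log(1/t)$, for some constant $C_4$. Bounding these blocks
in this way and the remaining ones by Step 1, we also obtain
$\cM_t^1\leq C[\log(1/t)]^{1/\nu}/(\ell_tV_t)$. We can now apply Lemma
\ref{maxp} with $K=\phi_{2\lambda}-\phi_\lambda$, for which
$G\leq C\ell_t^{-1}e^{-cA}$ and $\Sigma\leq C\log(1/t)/V_t$:
$$
V_t\|\Delta_\lambda f_t\|_{L^\infty}\leq C\big(e^{-cA}+t\log(1/t)\big).
$$
If $A\leq C_4\log(1/t)$, then $t\log(1/t)\leq C\sqrt t\leq Ce^{-A/(2C_4)}$,
and \eqref{inf} is proved.

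\vip

{\it Step 3.} Interpolating between \eqref{rough} and \eqref{inf}, we have
$\|\Delta_{2^j/\ell_t}f_t\|_{L^p}\leq CV_t^{1/p-1}e^{-c2^{j\nu}}$, and
$\|\phi_{1/\ell_t}*f_t\|_{L^p}\leq CV_t^{1/p-1}$ by Step 1. Hence
$$
\|\partial^\beta f_t\|_{L^p}\leq CV_t^{1/p-1}\sum_{j\geq0}(2^{j+2}/\ell_t)^ke^{-c2^{j\nu}}
\leq C^{k+1}(k!)^{1/\nu}\ell_t^{-k}V_t^{1/p-1}.\qedhere
$$
\end{proof}

\section{Optimality}\label{lower}

We work under the assumptions of Theorem \ref{opt}, and we write
$v=(v_1,v_\perp)\in\rr\times\rr^{d-1}$. If $f_0$ is carried by a line, this
line is $\{v_\perp=0\}$, since $f_0$ is centered. We begin by showing that the
logarithm found in Section \ref{spread} is also an upper bound.

\begin{lem}\label{perp}
If $f_0$ is carried by a line, then for $0\leq s\leq t\leq1/2$,
$$
\int\jb v^\gamma|v_\perp|^\nu f_s(dv)\leq Ct\log(1/t).
$$
\end{lem}

\begin{proof}
Let $r=t^{1/\nu}$ and $G(x)=\min\{x^\nu,r^{\nu-1}x\}$. This function is concave
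and increasing, and $x^\nu\leq G(x)+t$. We use the test function
$\varphi(v)=\min\{\jb v,N\}^\gamma G(\min\{|v_\perp|,N\})$. With
$\rho=\jb v+\jb{v_*}$, we have
$|\varphi(v')-\varphi(v)|\leq C\rho^\gamma G(\theta\rho)+\theta\rho^{1+\nu}$
and $\int G(\theta\rho)b(\theta)d\theta\leq C\rho^\nu(1+\log(\rho/r))$. Since
$2\gamma+\nu<3$ and $1+\gamma+\nu<3$, we get
$|\cL_{v-v_*}\varphi(v)|\leq C\rho^3\log(1/t)$. As
$\langle f_0,\varphi\rangle=0$, Lemma \ref{mom}-(ii) gives
$\langle f_s,\varphi\rangle\leq Ct\log(1/t)$, and we let $N\to\infty$.
\end{proof}

Let $v_0$ be an atom of $f_0$, of mass $m_0$. Take
$\chi\in C_c^\infty(\cB(0,1))$ with $0\leq\chi\leq1$ and $\chi(0)=1$, and put
$$
\rho_t=\big[t\sqrt{\log(1/t)}\big]^{1/\nu},\qquad
\chi_t(v)=\chi((v-v_0)/\rho_t).
$$
We localize $f_t$ near $v_0$ and rescale it:
$$
g_t(x)=V_t\,(\chi_tf_t)\big(v_0+(\ell_tx_1,t^{1/\nu}x_\perp)\big).
$$

\begin{lem}\label{freeze}
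For all $\zeta\in\rd$,
$\liminf_{t\to0}|\widehat{g_t}(\zeta)|\geq m_0e^{-C|\zeta|^\nu}$.
\end{lem}

\begin{proof}
Put $\xi=(\zeta_1/\ell_t,\zeta_\perp/t^{1/\nu})$, so that
$|\xi|\leq|\zeta|/\ell_t$, and $F(s)=\langle f_s,\chi_te_\xi\rangle$. Then
$|\widehat{g_t}(\zeta)|=|F(t)|$, and $|F(0)|\to m_0$ as $t\to0$. By
\eqref{elem},
$$
\big|\cL_z(\chi_te_\xi)(v)-\chi_t(v)e_\xi(v)\cL_ze_\xi(0)\big|
\leq C|z|^{\gamma+\nu}\rho_t^{-\nu}.
$$
On the support of $\chi_t$, Lemma \ref{hold} lets us replace $z=v-v_*$ by
$v_0-v_*$ in $\cL_ze_\xi(0)$. With
$\Psi(s)=-\int\cL_{v_0-v_*}e_\xi(0)f_s(dv_*)$, we obtain
$$
|F'(s)+\Psi(s)F(s)|\leq C\big(\rho_t^{-\nu}+\rho_t^\nu|\zeta|^\nu/\kappa(t)\big).
$$
Since $\kappa(t)\geq t^2\log(1/t)$, the right hand side is $o(1/t)$. As
$\re\Psi\geq0$, this implies
$$
|F(t)|=m_0\exp\Big(-\int_0^t\re\Psi(s)ds\Big)+o(1).
$$
If $f_0$ is not carried by a line, $|\Psi|\leq C|\xi|^\nu=C|\zeta|^\nu/t$ and we
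are done. Otherwise, we use that $|e_1|\leq|z_\perp|/|z|$ for $e\in\sS_z$, where
$e_1$ is the first coordinate of $e$, whence
$$
|\xi\cdot a(z,\theta,e)|\leq\theta|z||\xi_\perp|+\theta|z_\perp||\xi_1|+\theta^2|z||\xi_1|.
$$
Since $1-\cos x\leq\min\{2,|x|\}$, we get
$$
-\re\cL_ze_\xi(0)\leq C|z|^\gamma\big(|z|^\nu|\xi_\perp|^\nu+|z_\perp|^\nu|\xi_1|^\nu
+|z|^{\nu/2}|\xi_1|^{\nu/2}\big).
$$
For $z=v_0-v_*$, we have $z_\perp=-(v_*)_\perp$. Lemma \ref{perp} thus gives
$$
\int_0^t\re\Psi(s)ds\leq C\Big(|\zeta_\perp|^\nu
+\frac{t^2\log(1/t)}{\kappa(t)}|\zeta_1|^\nu
+\frac t{\sqrt{\kappa(t)}}|\zeta_1|^{\nu/2}\Big)\leq C|\zeta|^\nu+o(1).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
We have
$|\widehat{\chi_tf_t}(\xi)|\leq\int|\widehat\chi(y)||\widehat{f_t}(\xi-y/\rho_t)|dy$.
We take $\xi=(2\mu/\ell_t,0)$. Since $\rho_t/\ell_t\to\infty$, the region
$|y|\geq\mu\rho_t/\ell_t$ contributes $o(1)$, and the first inequality follows
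from Lemma \ref{freeze} with $\zeta=(2\mu,0)$.

Next, Leibniz's rule and Theorem \ref{main}-(ii) give, for small $t$,
\begin{equation}\label{leib}
\|\partial_1^kg_t\|_{L^p}=\ell_t^kV_t^{1-1/p}\|\partial_1^k(\chi_tf_t)\|_{L^p}
\leq\ell_t^kV_t^{1-1/p}\|\partial_1^kf_t\|_{L^p}+C_k\ell_t/\rho_t.
\end{equation}
It is thus enough to bound $\|\partial_1^kg_t\|_{L^p}$ from below. Let $\cB_k$
be the unit ball centered at $(k^{1/\nu}+1,0)$. If $p\in[1,2]$, the inequalities
of Hausdorff-Young and H\"older, Fatou's lemma and Lemma \ref{freeze} yield
$$
\liminf_{t\to0}\|\partial_1^kg_t\|_{L^p}\geq c\int_{\cB_k}|\zeta_1|^ke^{-C|\zeta|^\nu}d\zeta
\geq c^{k+1}(k!)^{1/\nu}.
$$
If $p>2$, we use $\|h\|_{L^2}\leq\|h\|_{L^1}^{1-q}\|h\|_{L^p}^q$, with
$q=p/(2p-2)\in[1/2,1]$, for $h=\partial_1^kg_t$. The lower bound in $L^2$ has
just been proved, and
$\limsup_{t\to0}\|\partial_1^kg_t\|_{L^1}\leq C^{k+1}(k!)^{1/\nu}$ by
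\eqref{leib} and Theorem \ref{main}-(ii). The conclusion follows.
\end{proof}

\section{Appendix}

\subsection*{Moments}
Moment bounds for hard potentials are classical, see \cite{mw,lm}. We need them
for every weak solution, and we include a proof in the manner of
Mischler-Wennberg \cite{mw}.

\begin{lem}\label{mom}
(i) It holds that $\sup_{t\geq1}\|f_t\|_{2+\gamma/2}<\infty$.

(ii) If $\|f_0\|_3<\infty$, then $\sup_{t\in[0,1]}\|f_t\|_3<\infty$.
\end{lem}

\begin{proof}
Let $\psi\in C^1([0,\infty))\cap C^2((0,\infty))$ have a concave nondecreasing
derivative, with $\psi(0)=\psi'(0)=0$ and $\psi'(1)\leq1$. Define $\psi_N$ by
$\psi_N(0)=0$ and $\psi_N'(x)=\psi'(\min\{x,N\})$. The function
$\psi_N(|v|^2)-\psi'(N)|v|^2$ is bounded and Lipschitz. By conservation of
energy and by symmetry, $m_N(t)=\int\psi_N(|v|^2)f_t(dv)$ satisfies
$$
m_N'(t)=\iint_{|v|\geq|v_*|}\big(1-\tfrac12\indiq_{\{|v|=|v_*|\}}\big)|v-v_*|^\gamma
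\int_0^{\pi/2}\!b(\theta)d\theta\int_{\sS_{v-v_*}}\!\!\Xi\,de\,f_t(dv)f_t(dv_*),
$$
with $\Xi=\psi_N(|v'|^2)+\psi_N(|v_*'|^2)-\psi_N(|v|^2)-\psi_N(|v_*|^2)$. Put
$x=|v|^2$, $y=|v_*|^2\leq x$ and $q=\sin^2(\theta/2)$. Then
$|v'|^2=x-q(x-y)+\zeta$ and $|v_*'|^2=y+q(x-y)-\zeta$, where
$$
\zeta=\sin\theta\,|v-v_*|\,e\cdot v_*,\qquad|\zeta|\leq2\theta|v||v_*|.
$$
Since $\psi_N''$ is nonnegative and nonincreasing, and since
$\psi_N'(2x)\leq2\psi_N'(x)$,
$$
\Xi\leq-q(1-q)(x-y)^2\psi''(x)\indiq_{\{x<N\}}+8\theta|v||v_*|\psi_N'(x).
$$
By concavity, $x\psi_N'(x)\leq2\psi_N(x)$, so that
$|v|^{1+\gamma}\psi_N'(x)\leq1+2\psi_N(x)$. In the negative term, we keep only
$|v_*|\leq\sqrt{2e_0}$, which has mass at least $1/2$, and
$|v|\geq R_0:=2\sqrt{2e_0}$. We find
$$
m_N'(t)+c\int_{R_0\leq|v|<\sqrt N}|v|^{4+\gamma}\psi''(|v|^2)f_t(dv)\leq C(1+m_N(t)).
$$
Let $m(t)=\int\psi(|v|^2)f_t(dv)$, and assume that $m(s)<\infty$ for some $s$.
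By Gronwall's lemma and monotone convergence, $m$ is locally bounded on
$[s,\infty)$ and, in integrated form between any two later times,
\begin{equation}\label{pov}
m'(t)+c\int_{|v|\geq R_0}|v|^{4+\gamma}\psi''(|v|^2)f_t(dv)\leq C(1+m(t)).
\end{equation}
The choice $\psi'(x)=\sqrt x$ gives (ii). For (i), we first take
$\psi'(x)=1-(1+x)^{-\gamma/4}$. Then $m(0)\leq e_0$, and \eqref{pov} shows that
$\int_0^1\|f_t\|_{2+\gamma/2}dt<\infty$. So $\|f_s\|_{2+\gamma/2}<\infty$ for
some $s\leq1$. We next take $\psi'(x)=x^{\gamma/4}$. Then $\psi(|v|^2)$ is a
multiple of $|v|^{2+\gamma/2}$, and the integrand in \eqref{pov} is a multiple
of $|v|^{2+3\gamma/2}$. Hence $m'\leq C-m$ on $[s,\infty)$, and (i) follows.
\end{proof}

\end{document}
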